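\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\T}{^{\mathrm{T}}}

\title{A short proof of the sharp Laplacian eigenvalue bound\\ for induced-$K_{1,k}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph with maximum degree $d$ and no induced $K_{1,k}$, where $k\geq 2$.
Answering a question of Aharoni, Alon, and Berger, Liu and Ning (2026) showed that the
largest Laplacian eigenvalue of $G$ satisfies
\[
\mu(G)\leq \left(2-\frac{2}{k}\right)(d+1).
\]
We give a short elementary proof. Shifting weight between adjacent vertices, in the
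manner of Motzkin and Straus, reduces the problem to an induced bipartite subgraph,
where the inequality $2ab\leq a^2+b^2$ suffices. The same proof allows $k-1$ to be
replaced by the largest spectral radius of an induced bipartite subgraph of $G$.
\end{abstract}

\section{Introduction}

We consider only finite simple graphs. The Laplacian of a graph $G$ is
$L(G)=D(G)-A(G)$, where $D(G)$ is the diagonal matrix of the degrees $d_G(v)$ and
$A(G)$ is the adjacency matrix. Its largest eigenvalue $\mu(G)$ is the maximum of
\[
\bm{x}\T L(G)\bm{x}=\sum_{uv\in E(G)}(x_u-x_v)^2
\]
over all unit vectors $\bm{x}$. The symbols $\Delta(G)$, $\alpha(G)$, and $N_G(v)$ stand
for the maximum degree, the independence number, and the open neighborhood of $v$.

Every graph satisfies $\mu(G)\leq 2\Delta(G)$. Aharoni, Alon, and Berger
\cite{AharoniAlonBerger} showed that excluding an induced star $K_{1,k}$ lowers the
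coefficient $2$ to $2-\frac{1}{2k-2}+o(1)$. They asked whether it can be lowered to
$2-\frac{2}{k}+o(1)$, which would match their examples. Cioab\u{a}, Elzinga, and Gregory
\cite{CioabaElzingaGregory} later studied the least adjacency eigenvalue of these graphs.
Liu and Ning \cite{LiuNing} recently answered the question with the following sharp bound.

\begin{theorem}[Liu and Ning \cite{LiuNing}]\label{thm:main}
If $k\geq 2$ is an integer and $\alpha(G[N_G(v)])\leq k-1$ for all $v\in V(G)$, then
\[
\mu(G)\leq \left(2-\frac{2}{k}\right)(\Delta(G)+1).
\]
\end{theorem}

Their proof, the only earlier one that we know of, splits a vector according to sign and
compares the edges between the two sign classes with the edges inside them. This
comparison is the hard part. To obtain it, they prove a weighted Caro--Wei inequality
with exponential random variables, apply it in every neighborhood to bound the row sums
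of a rescaled adjacency matrix, and pass to a similar symmetric matrix.

We prove the comparison directly, without probability, a Caro--Wei type inequality, or
rescaled matrices. The hypothesis is used only to bound the degrees in one induced
bipartite subgraph, and so the argument also gives a stronger result. Let $\rho(G)$ be
the maximum of the largest adjacency eigenvalue over all induced bipartite subgraphs
of $G$.

\begin{theorem}\label{thm:bipartite}
Every graph $G$ with at least one edge satisfies
\[
\mu(G)\leq \left(2-\frac{2}{\rho(G)+1}\right)(\Delta(G)+1).
\]
\end{theorem}

Under the hypothesis of Theorem~\ref{thm:main}, induced bipartite subgraphs have maximum
degree at most $k-1$, and hence $\rho(G)\leq k-1$. The inequality is strict unless one of
these subgraphs is $(k-1)$-regular.

Both theorems are proved in Section~\ref{sec:main}. The splitting by sign and the
coefficients of the final linear combination come from \cite{LiuNing}, and our
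Lemma~\ref{lem:shift} states the case of \cite[Lemma~2.2]{LiuNing} that is applied there.
The new part is the proof of this lemma, for which we borrow the weight-shifting step from
Motzkin and Straus's proof of Tur\'an's theorem \cite{MotzkinStraus}. No result of either
paper is assumed. Sections~\ref{sec:applications} and~\ref{sec:sharpness}, on applications
and sharpness, are not needed for the proof.

\section{Proof of the main results}
\label{sec:main}

Write $L:=L(G)$ and $B:=A(G)+I$, and let $\bm{e}_v$ be the standard basis vector of the
vertex $v$. We need one lemma.

\begin{lemma}\label{lem:shift}
Suppose that $\alpha(G[N_G(v)])\leq r$ for all $v\in V(G)$. If
$\bm{p},\bm{q}\in\mathbb{R}^{V(G)}$ are nonnegative vectors with disjoint supports, then
\[
Q(\bm{p},\bm{q}):=r\big(\bm{p}\T B\bm{p}+\bm{q}\T B\bm{q}\big)-2\bm{p}\T B\bm{q}\geq 0.
\]
\end{lemma}

\begin{proof}
Suppose not, and choose a counterexample $(\bm{p},\bm{q})$ whose supports $S$ and $T$ have
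the least total size. If $u,v\in S$ are adjacent, then $\bm{z}:=\bm{e}_u-\bm{e}_v$
satisfies $\bm{z}\T B\bm{z}=1+1-2=0$, so $Q(\bm{p}+t\bm{z},\bm{q})$ is an affine function
of $t$. Being negative at $t=0$, it is negative at $t=-p_u$ or at $t=p_v$. For these two
values, $\bm{p}+t\bm{z}$ is nonnegative with support $S\setminus\{u\}$ or
$S\setminus\{v\}$, contrary to minimality.

Thus $S$ is independent, and by symmetry so is $T$. In particular, every vertex has at
most $r$ neighbors in each of $S$ and $T$. Summing over the edges $uv$ with $u\in S$ and
$v\in T$, we get
\begin{equation}\label{eq:bipartite}
2\bm{p}\T B\bm{q}=\sum_{uv}2p_uq_v\leq\sum_{uv}(p_u^2+q_v^2)
\leq r\big(\bm{p}\T\bm{p}+\bm{q}\T\bm{q}\big).
\end{equation}
Since $\bm{p}\T\bm{p}=\bm{p}\T B\bm{p}$ and $\bm{q}\T\bm{q}=\bm{q}\T B\bm{q}$, this says
that $Q(\bm{p},\bm{q})\geq 0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
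Put $r:=k-1$. Write a unit vector as $\bm{x}=\bm{p}-\bm{q}$, where $\bm{p}$ and $\bm{q}$
are its positive and negative parts, and set $\bm{y}:=\bm{p}+\bm{q}$. As $L=(D(G)+I)-B$,
we have
\[
(\bm{p}\pm\bm{q})\T L(\bm{p}\pm\bm{q})
=\sum_{v}(d_G(v)+1)x_v^2-\bm{p}\T B\bm{p}-\bm{q}\T B\bm{q}\mp 2\bm{p}\T B\bm{q}.
\]
Hence, by Lemma~\ref{lem:shift},
\[
(r+1)\,\bm{x}\T L\bm{x}+(r-1)\,\bm{y}\T L\bm{y}
=2r\sum_{v}(d_G(v)+1)x_v^2-2Q(\bm{p},\bm{q})\leq 2r(\Delta(G)+1).
\]
Since $r\geq 1$ and $\bm{y}\T L\bm{y}\geq 0$, we conclude that
$\bm{x}\T L\bm{x}\leq\big(2-\frac{2}{r+1}\big)(\Delta(G)+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
Repeat the two proofs above with the real number $r:=\rho(G)$, which is at least $1$
because $G$ has an edge. The hypothesis on neighborhoods was used only in
\eqref{eq:bipartite}. At that point $S$ and $T$ are disjoint independent sets, so
$G[S\cup T]$ is bipartite, and we have instead
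\[
2\bm{p}\T B\bm{q}=(\bm{p}+\bm{q})\T A(G)(\bm{p}+\bm{q})
\leq\rho(G)\big(\bm{p}\T\bm{p}+\bm{q}\T\bm{q}\big).\qedhere
\]
\end{proof}

\section{Applications to independence complexes and transversals}
\label{sec:applications}

Liu and Ning \cite[Section~3]{LiuNing} drew two consequences from
Theorem~\ref{thm:main}. Their deductions apply equally to Theorem~\ref{thm:bipartite}.

Let $\mathcal{I}(G)$ be the simplicial complex of independent sets of $G$. Let $\eta(G)$ be
the supremum of the integers $\ell$ such that the reduced real homology of $\mathcal{I}(G)$
vanishes in all dimensions up to $\ell-2$. We use two published results. Aharoni, Berger,
and Meshulam \cite{AharoniBergerMeshulam} proved that
\begin{equation}\label{eq:ABM}
\eta(G)\geq |V(G)|/\mu(G)
\end{equation}
for every graph with an edge. Meshulam \cite{Meshulam} proved that if $V_1,\ldots,V_m$
partition $V(G)$ and $\eta\big(G[\bigcup_{i\in J}V_i]\big)\geq|J|$ for all nonempty
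$J\subseteq\{1,\ldots,m\}$, then there is an independent transversal, that is, an
independent set meeting each $V_i$ exactly once.

\begin{corollary}\label{cor:applications}
Let $G$ be a graph with at least one edge, and put
$h:=\big(2-\frac{2}{\rho(G)+1}\big)(\Delta(G)+1)$. Then $\eta(G)\geq|V(G)|/h$, and every
partition of $V(G)$ into parts of size at least $h$ has an independent transversal.
\end{corollary}

\begin{proof}
Let $F$ be an induced subgraph of $G$ with at least one vertex. If $F$ has no edges, then
$\mathcal{I}(F)$ is a simplex and $\eta(F)=\infty$. Otherwise
Theorem~\ref{thm:bipartite} gives $\mu(F)\leq h$, because $\rho(F)\leq\rho(G)$ and
$\Delta(F)\leq\Delta(G)$, and \eqref{eq:ABM} applies. In both cases
$\eta(F)\geq|V(F)|/h$. The choice $F=G$ gives the first assertion. Letting $F$ range over
the subgraphs induced by unions of parts verifies Meshulam's condition.
\end{proof}

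\section{Sharpness and clique extensions}
\label{sec:sharpness}

The examples used in \cite{AharoniAlonBerger,LiuNing} are extremal for both theorems. The
clique extension $F[K_t]$ of a graph $F$ consists of disjoint $t$-cliques $C_v$, one for
each $v\in V(F)$, with $C_u$ completely joined to $C_v$ whenever $uv\in E(F)$.

\begin{proposition}\label{prop:sharp}
Let $k\geq 2$ and $t\geq 1$, and let $F$ be a $(k-1)$-regular bipartite graph. Then
$G=F[K_t]$ attains equality in Theorems~\ref{thm:main} and~\ref{thm:bipartite}.
\end{proposition}

\begin{proof}
The neighborhood of a vertex in $C_v$ is covered by the $k-1$ cliques $C_v\cup C_u$ with
$u\in N_F(v)$, so $G$ satisfies the hypothesis of Theorem~\ref{thm:main}. As $G$ contains
an induced copy of $F$, it follows that $\rho(G)=k-1$. Also $\Delta(G)+1=kt$, so both
upper bounds equal $2(k-1)t$. Give the vertices of $C_v$ the value $1$ or $-1$ according
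to the side of $F$ containing $v$. Each vertex then has exactly $(k-1)t$ neighbors of the
opposite sign, so this is an eigenvector of $L(G)$ with eigenvalue $2(k-1)t$.
\end{proof}

These examples explain the shifting step in Lemma~\ref{lem:shift}. Applied repeatedly to
the eigenvector above, it gathers the weight of each clique $C_v$ at a single vertex, and
so recovers the bipartite graph $F$ from its clique extension.

\section*{Declaration on the use of AI}

This note, including its proofs, was written by an AI language model.

\end{document}
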